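\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}

\newcommand{\rr}{\mathrm{r}}
\newcommand{\rb}{\mathrm{b}}
\newcommand{\vp}{\mathcal{A}}
\newcommand{\adj}{\mathsf{A}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Every Chern number at zero net flux on the Penrose lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A staggered magnetic flux on the Penrose lattice generates a Hofstadter butterfly over a two-dimensional flux torus, in which topological gaps have been found numerically for periodic approximants.
Here we prove that gaps with every Chern number open on the infinite lattice, with uniform nearest-neighbor hopping, no potential, and zero net flux, once one fixed background flux is added.
The background can be arbitrarily weak and arbitrarily dilute.
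When the staggered flux through a fat tile is $2\pi\tau^k/\sqrt5$, with $\tau$ the golden ratio and $k$ large, the $n$th of these gaps has Chern number $(-1)^kn$ and filling exactly $n\tau^{-k-2}$.
Each Chern number occupies an open region of the flux torus and a positive fraction of the staggered-flux axis.
The background is unnecessary if the on-site energy equals the coordination number.
The case with neither background nor on-site energy remains open.
\end{abstract}
\maketitle

Quasicrystals~\cite{Shechtman1984} have long-range order without a Brillouin zone, and their response to a magnetic field has been studied for more than three decades.
Spectra resembling the Hofstadter butterfly~\cite{Hofstadter1976} were computed early for the Penrose lattice~\cite{Hatakeyama1989}.
Later numerical studies identified Landau levels and quantum Hall gaps in several tilings~\cite{Tran2015,Fuchs2016,Fuchs2018,Duncan2020}.
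Following Haldane's idea of a Hall effect without a net field~\cite{Haldane1988}, Ghadimi, Sugimoto, and Tohyama put opposite fluxes on the two Penrose tiles~\cite{Ghadimi2022}.
They observed that the line of zero net flux winds densely around a two-dimensional torus, and they found nonzero Bott indices in a periodic approximant.
Recently, Burgess and Cooper obtained a phase with Chern number one in a continuum quasicrystalline Haldane model, using a weak-potential expansion and approximants~\cite{Burgess2026}.

Much less has been established for the infinite lattice.
Hege, Moscolari, and Teufel gave computer-assisted proofs of individual gaps on the Ammann--Beenker tiling~\cite{Hege2022}.
Chok {\it et al.} computed enclosures with error bounds for the magnetic spectra of the Penrose and other tilings~\cite{Chok2026}.
Each such computation resolves finitely many gaps, and so cannot decide whether the Chern numbers in the butterfly are unbounded.
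Here we show analytically that all integers occur for the Hamiltonian of Ref.~\cite{Ghadimi2022} after an arbitrarily small change of its flux pattern, and we give their locations and exact fillings.
To our knowledge, this is the first proof of Chern phases for uniform nearest-neighbor hopping on the Penrose lattice.

In a crystal, gaps in a weak field follow from the effective mass at the band bottom~\cite{Cornean2017}.
This argument does not carry over to the Penrose lattice, where numerical evidence indicates a multifractal ground state~\cite{Kalugin2014,Mace2017}.
Indeed, the lowest Landau band computed in Ref.~\cite{Fuchs2018} has a width roughly proportional to the field, so that it does not become sharp relative to the level spacing.
We remove this obstacle with weak loop currents whose strength is determined by the ground state itself.
They frustrate the hopping most where the amplitude is largest, which keeps the amplitude between two positive constants.

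In the following, we consider the infinite rhombic Penrose tiling with unit edges~\cite{deBruijn1981,Baake2013}.
The numbers of fat and thin tiles are in the ratio $\tau=(1+\sqrt5)/2$, and so are their areas $\sin(2\pi/5)$ and $\sin(\pi/5)$.
Tiles and sites have the same density $\rho=\tau^2/[\sqrt5\sin(2\pi/5)]$.
The tiling has no period and, up to translation, finitely many patches of each radius.
It is repetitive, i.e., each patch recurs within a bounded distance of every point, and patch frequencies exist uniformly.
Consequently, the space of Penrose tilings is compact and has a unique translation-invariant probability measure, which is ergodic.

We call a function of sites, edges, or tiles {\it quasilocal} if it is a uniform limit of functions determined by the surrounding patch of a finite radius (weakly pattern equivariant~\cite{Kellendonk2003}).
Equivalently, it depends continuously on the surrounding tiling.
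The sum of a quasilocal function $\Gamma$ over a square of side $R$ is $[\av{\Gamma}+o(1)]R^2$, uniformly in the position of the square.
This defines its mean $\av{\Gamma}$.

The model Hamiltonian, with the hopping integral as the energy unit, is
\begin{equation}\label{hamil}
(H\psi)_x=-\sum_{y\sim x}e^{\imath\vp_{xy}}\psi_y ,\qquad \vp_{yx}=-\vp_{xy},
\end{equation}
where $y\sim x$ runs over the sites joined to $x$ by an edge.
The flux $\phi_T$ through a tile $T$ is the counterclockwise sum of $\vp_{xy}$ around it.
The fluxes modulo $2\pi$ determine $H$ up to a gauge transformation.
We take
\begin{equation}\label{stag}
\phi_T=\delta\phi_T+
\begin{cases}
\phi_\rr=s & (T\text{ fat}),\\
\phi_\rb=-\tau s & (T\text{ thin}).
\end{cases}
\end{equation}
The staggered part has zero mean for every $s$, and $\delta\phi$ is a background independent of $s$.
Reference~\cite{Ghadimi2022} corresponds to $\delta\phi=0$.

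For a chemical potential in a gap, let $P$ be the projection onto the occupied states and $\nu$ their number per site.
We write positions as $z=z_1+\imath z_2$, with the origin off the lattice, and put $\mathcal V=z/|z|$.
The Chern number is the Fredholm index~\cite{Bellissard1994,Avron1994}
\begin{equation}\label{chern}
\mathcal C=\pm\operatorname{Ind}\left(P\mathcal VP|_{\operatorname{ran}P}\right),
\end{equation}
which plays the role of the Bott index for an infinite sample.
For any Landau level of a free particle in a field $B$, the commutator of its projection with $\mathcal V$ is compact, and the index is $\pm1$ with a sign determined only by that of $B$~\cite{Avron1994}.
We fix the sign in Eq.~(\ref{chern}) so that each level contributes $\operatorname{sgn}B$.

Our main result concerns the sequences
\begin{equation}\label{sk}
s_k=\frac{2\pi\tau^k}{\sqrt5},\qquad B_k=2\pi\rho\,(-\tau)^{-k-2}.
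\end{equation}
{\it For every $\varepsilon>0$, there are a quasilocal background $\delta\phi$ and real constants $\lambda$, $\gamma$, and $\alpha>0$ with the following properties.
The background has zero mean, satisfies $|\delta\phi_T|\le\varepsilon$, and is nonzero on at most a fraction $\varepsilon$ of the tiles.
Given $N\ge1$ and $0<\eta<\alpha$, for all sufficiently large $k$ and all $1\le n\le N$, the Hamiltonian at $s=s_k$ has no spectrum within $(\alpha-\eta)|B_k|$ of}
\begin{equation}\label{mu}
\mu_{n,k}=-\lambda+\gamma B_k+2n\alpha|B_k| .
\end{equation}
{\it At this chemical potential,}
\begin{equation}\label{main}
\mathcal C=(-1)^kn,\qquad \nu=n\,\tau^{-k-2}.
\end{equation}

To prove this, we start from the remark in Ref.~\cite{Ghadimi2022} that staggered and uniform fields fold onto the same torus.
The two lines intersect at the points (\ref{sk}).
With the Fibonacci numbers $F_k=[\tau^k-(-\tau)^{-k}]/\sqrt5$, we have
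\begin{equation}\label{dual}
\begin{split}
s_k&=B_k\sin(2\pi/5)+2\pi F_k,\\
-\tau s_k&=B_k\sin(\pi/5)-2\pi F_{k+1}.
\end{split}
\end{equation}
Thus the model at $s_k$ is gauge equivalent to the Hamiltonian $H_B$ with the same background and a uniform field $B=B_k$.
It suffices to show that, as $B\to0$, $H_B$ has the gaps (\ref{mu}) with $\mathcal C=n\operatorname{sgn}B$ and $n|B|/2\pi$ occupied states per unit area.
Below, $c$ and $C$ denote positive constants independent of $B$.

First, we construct the background.
Fix a tile and a large patch around it, and mark the corresponding tile in every translated copy of the patch.
By repetitivity, every site is within a bounded distance of a marked tile.
The minimum distance between marked tiles diverges with the patch radius, since otherwise the tiling would have a period.
We choose the radius so large that marked tiles share no corner and, together with their four neighbors, make up at most a fraction $\varepsilon$ of all tiles.
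Let $1_X$ be the indicator of the set $X$ of their corners.

Put $\sigma=\min(\varepsilon/5,10^{-2})$.
For a positive function $w$ and an edge $xy$ of a marked tile $T$, define
\begin{equation}\label{feedback}
u_T=\min_{x\in T}w_x,\quad j_T=\frac{\sigma u_T^3}{1+u_T},\quad p_{xy}=\frac{j_T}{w_xw_y}\le\sigma .
\end{equation}
On all other edges we set $p_{xy}=0$.
With $\adj$ the adjacency matrix, we will solve
\begin{equation}\label{nonlin}
\begin{split}
\lambda w&=\adj w-\mathcal N(w),\\
\mathcal N_x(w)&=\sum_{y\sim x}w_y\Bigl(1-\sqrt{1-p_{xy}^2}\Bigr).
\end{split}
\end{equation}
Since $p^2/2\le1-\sqrt{1-p^2}\le p^2$, we have $0\le\mathcal N_x\le2\sigma^2u_T^3\le w_x^3$ for $x\in T$.
In particular, $\mathcal N$ extends continuously to $w\ge0$.
We adapt the method of sub- and supersolutions known for the logistic equation in aperiodic media~\cite{Berestycki2007,Liang2022}.

That method needs a monotone map, whereas $\mathcal N$ couples opposite corners of a tile with the wrong sign.
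We therefore introduce $G=(9-\adj)^{-1}=\sum_{l\ge0}\adj^l/9^{l+1}$ and write Eq.~(\ref{nonlin}) as
\begin{equation}\label{Psi}
w=\Psi(w)\equiv G\left[(9-\lambda)w-\mathcal N(w)\right].
\end{equation}
No site has more than eight neighbors, so $G$ has positive entries and bounded row sums, and $\lambda_*\equiv\|\adj\|\le8$.
We will take $0<\lambda<\lambda_*$.
The identity $G(9-\adj)=1$ gives $G_{xy}\le9G_{xy'}$ for $y\sim y'$, and hence $G_{xy}\le81G_{xy'}$ for two corners of one tile.

Each marked tile contributes eight terms to $\mathcal N$.
Using $dj_T/du_T\le2\sigma u_T$ and $w_x,w_y\ge u_T$, we find that the partial derivatives of one term with respect to $w_x$, $w_y$, and $u_T$ are at most $2\sigma^2$, $2\sigma^2$, and $4\sigma^2$ in modulus.
Raising one value $w_y$ by $\Delta$ thus changes $\mathcal N$ by at most $48\sigma^2\Delta$ in the $\ell^1$ norm.
It raises $\Psi_x$ by at least $G_{xy}(9-\lambda-81\cdot48\sigma^2)\Delta\ge0$.
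Hence $\Psi$ preserves the order of bounded nonnegative functions.

For a supersolution, put $v=\sigma^2/(4\cdot81^4)$, and let $\lambda_v$ be the top of the spectrum of $\adj-v1_X$.
We claim that $\lambda_v<\lambda_*$.
Otherwise there is a sequence of normalized $f\ge0$ along which $\|(\lambda_*-\adj)f\|$ and $\|1_Xf\|$ tend to zero.
Since $f_y\le(\adj f)_x$ for $y\sim x$, the norm of $f$ on the neighbors of $X$ also tends to zero.
Finitely many repetitions give $\|f\|\to0$, a contradiction.
We now fix $\lambda$ with $\max(0,\lambda_v)<\lambda<\lambda_*$ and define
\begin{equation}
\overline w=9\,(\lambda-\adj+v1_X)^{-1}1 .
\end{equation}
The Neumann series in $\adj+v(1-1_X)$, whose norm is $\lambda_v+v<\lambda+v$, shows that the inverse has nonnegative, exponentially decaying entries.
Thus $\overline w$ is bounded.
Its defining equation gives $\overline w\ge1$ and $\overline w_y\le9\overline w_x$ for $y\sim x$.
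Then $j_T\ge\sigma u_T^2/2$ and $\overline w\le81u_T$ on $T$, so that $\mathcal N(\overline w)\ge v1_X\overline w$.
This implies $\Psi(\overline w)\le\overline w$.

For a subsolution, take a finite patch whose adjacency matrix has largest eigenvalue $\lambda'>\lambda$.
Let $\underline w\ge0$ be its eigenvector, extended by zero and scaled so that $\underline w^2\le\min(1,\lambda'-\lambda)$.
Then $\adj\underline w-\mathcal N(\underline w)\ge\lambda'\underline w-\underline w^3\ge\lambda\underline w$, which gives $\Psi(\underline w)\ge\underline w$.
The same holds on every copy of the patch.
The iterates $\Psi^l(\overline w)$ therefore decrease to a solution $w$ lying above all these copies of $\underline w$.
Equation~(\ref{nonlin}) gives $w_x\ge w_y/(2\lambda)$ for $y\sim x$, and repetitivity yields
\begin{equation}\label{bounds}
c\le w_x\le C .
\end{equation}
The constants are the same for all Penrose tilings, which contain the same patches.

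There is only one solution bounded above and away from zero.
Suppose that $w'$ is another and that $\beta=\sup(w/w')>1$.
Replacing $w'$ by $\beta w'$ multiplies $p_{xy}$ by $1+(\beta-1)/(1+\beta u_T)$, so that $\mathcal N(\beta w')\ge\beta\mathcal N(w')+c1_X$.
Hence
\begin{equation}
w=\Psi(w)\le\Psi(\beta w')\le\beta w'-c\,G1_X .
\end{equation}
As $G1_X$ is bounded away from zero, this contradicts the definition of $\beta$.
Thus $w\le w'$, and by symmetry $w=w'$.
If a sequence of tilings converges, every pointwise limit of the corresponding solutions satisfies Eqs.~(\ref{nonlin}) and (\ref{bounds}) on the limiting tiling.
Uniqueness then shows that $w$ depends continuously on the tiling, i.e., it is quasilocal.

We define the background phase by $\theta_{xy}=-\theta_{yx}=\arcsin p_{xy}$ when $x\to y$ runs counterclockwise around a marked tile, and by zero elsewhere.
Its flux $\delta\phi$ is at most $4\arcsin\sigma\le\varepsilon$ in modulus.
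It is a sum of neutral clusters, each consisting of a marked tile and its four neighbors, and so has all the stated properties.
The weights $\kappa_{xy}=w_xw_ye^{\imath\theta_{xy}}$ have imaginary parts $\pm j_T$, which cancel at each corner.
Together with Eq.~(\ref{nonlin}), this gives
\begin{equation}\label{ground}
\sum_{y\sim x}\kappa_{xy}=\lambda w_x^2 .
\end{equation}

Next, we derive the effective Hamiltonian at the band bottom.
Let $\bm a=\frac B2(-z_2,z_1)$, $D=\nabla+\imath\bm a$, and $U_{xy}=\exp(\imath\int_x^y\bm a\cdot d\bm l)$, integrated along the straight segment.
Put $(df)_{xy}=U_{xy}f_y-f_x$.
By Eq.~(\ref{ground}), the operator $K=w(H_B+\lambda)w$ is
\begin{equation}\label{K}
(Kf)_x=-\sum_{y\sim x}\kappa_{xy}(df)_{xy}.
\end{equation}
At $B=0$ we write $d_0$ for $d$.
Numbering the corners of each marked tile counterclockwise, we then have
\begin{multline}\label{form}
(g,Kf)=\sum_{\text{edges}}\re\kappa_{xy}\,\overline{(d_0g)}_{xy}(d_0f)_{xy}\\
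-\imath\sum_Tj_T\bigl[(\bar g_3-\bar g_1)(f_4-f_2)-(\bar g_4-\bar g_2)(f_3-f_1)\bigr].
\end{multline}
Express the diagonal differences as sums along the paths $123$ and $234$.
This gives $K=d_0^\dagger Md_0$, where $M$ is a quasilocal Hermitian matrix on antisymmetric edge functions that couples only edges of the same marked tile.
For an edge function $\xi$, the second line contributes at most $4j_T\sum|\xi|^2$ per tile, while $\re\kappa_{xy}\ge99j_T$ on its edges.
Thus $c\le M\le C$.
For small $B\neq0$, a local gauge makes $U_{xy}=1+O(B)$ on any given tile, and we obtain
\begin{equation}\label{coer}
\begin{gathered}
c\|f\|_*^2-C\|f\|^2\le|B|^{-1}(f,Kf)\le C\|f\|_*^2,\\
\|f\|_*^2\equiv\|f\|^2+|B|^{-1}\|df\|^2 .
\end{gathered}
\end{equation}

We use the corrector method of homogenization theory~\cite{Jikov1994}.
A spectral gap requires estimates that are uniform over the whole lattice, so we need quasilocal approximations to both the corrector and its current.
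Complete the quasilocal antisymmetric edge functions in the norm $\av{|\xi|^2}^{1/2}$; this is an $L^2$ space for the invariant measure.
Let $\mathcal G$ be the closure of the gradients $d_0\chi$ of quasilocal $\chi$.
A quasilocal $\xi$ is orthogonal to $\mathcal G$ exactly when it is divergence free, $\sum_y\xi_{xy}=0$.

Such fields are dense in $\mathcal G^\perp$.
To see this version of the Weyl decomposition, let $\xi$ be orthogonal to all of them.
Testing with loop currents around tiles gives $\xi=d_0\varphi$ on almost every tiling, with $\varphi$ possibly unbounded.
Cut each rhombus into two triangles by a fixed rule and interpolate $\varphi$ linearly.
The mean of $\partial_a\varphi$ ($a=1,2$) is $\av{\iota^a\xi}$, where $\iota^a$ is a locally determined edge function independent of $\xi$.
This mean vanishes when $\varphi$ is bounded, so $\iota^a$ is divergence free.
Hence $\nabla\varphi$ has mean zero for our $\xi$ as well.
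Let $\varphi_R$ be the average of $\varphi$ over disks of radius $R$.
The difference $\varphi-\varphi_R$ is a finite local linear combination of values of $\xi$.
It is therefore an $L^2$ limit of quasilocal functions, and $\xi-d_0\varphi_R\in\mathcal G$.
The mean ergodic theorem gives $\nabla\varphi_R\to0$ in $L^2$.
This also holds on the edges, since a unit shift of the disk changes the average by $O(1/R)$ in $L^2$.
Thus $\xi\in\mathcal G$, which proves the density.

Let $e^a_{xy}$ be the components of $y-x$, and let $q(\xi',\xi)=\av{\bar\xi'M\xi}$.
Since $c\le M\le C$, there is a unique $\zeta^a\in\mathcal G$ with $M(e^a+\zeta^a)\in\mathcal G^\perp$.
Given $\delta>0$, choose a quasilocal $\chi^a$ with $d_0\chi^a$ within $\delta$ of $\zeta^a$.
Choose also a quasilocal divergence-free field within $\delta$ of $M(e^a+\zeta^a)$, and subtract it from $M(e^a+d_0\chi^a)$.
The remainder $r^a$ is quasilocal and antisymmetric, and
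\begin{equation}\label{cell}
\sum_{y}\kappa_{xy}(e^a_{xy}+\chi^a_y-\chi^a_x)=\sum_yr^a_{xy},\quad \av{|r^a|^2}\le C\delta^2 .
\end{equation}
Now define
\begin{equation}
\Gamma^{ab}_x=\sum_y\kappa_{xy}\,e^a_{xy}\left(\tfrac12e^b_{xy}+\chi^b_y\right).
\end{equation}
The first term has mean $\re q(e^a,e^b)$ by Eq.~(\ref{form}).
Exchanging $x$ and $y$ shows that the second has mean $q(e^a,d_0\chi^b)$.
Therefore $\av{\Gamma^{ab}}=\Gamma_*^{ab}+O(\delta)$, where
\begin{equation}
\Gamma_*^{ab}=q(e^a+\zeta^a,e^b+\zeta^b)-\imath\im q(e^a,e^b).
\end{equation}
This matrix is Hermitian.
Its real part is positive definite, because $\av{\iota^a(e^b+\zeta^b)}$ is the unit matrix and the two fields $e^b+\zeta^b$ are thus independent.

With repeated indices summed, the effective Hamiltonian is
\begin{equation}\label{landau}
\mathcal L=-\av{w^2}^{-1}\,\Gamma_*^{ab}D_aD_b .
\end{equation}
Since $[D_1,D_2]=\imath B$, its spectrum consists of the Landau levels $\gamma B+(2l+1)\alpha|B|$, $l\ge0$, with
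\begin{equation}
\alpha=\frac{\sqrt{\det\re\Gamma_*}}{\av{w^2}},\qquad\gamma=\frac{\im\Gamma_*^{12}}{\av{w^2}} .
\end{equation}
Each level has $|B|/2\pi$ states per unit area.
We write $\Pi_L$ for the projection onto the lowest $L$ levels.

We now compare $H_B$ with $\mathcal L$ as $B\to0$ with a fixed sign.
The $D_a$ are combinations of ladder operators, so the local Sobolev inequality gives, for $\Phi\in\operatorname{ran}\Pi_L$,
\begin{equation}\label{sob}
\sum_x\sup_{|z-x|\le2}|D^l\Phi(z)|^2\le C_{l,L}|B|^l\|\Phi\|^2 .
\end{equation}
Let $S$ denote restriction to the sites.
In the other direction, put $(Ig)(z)=\sum_x\omega_x(z)U_{zx}g_x$, where $\omega_x$ are the piecewise linear hat functions of the triangulation.
A local gauge shows that, on a tile with corner $x$, both $|DIg|$ and $|Ig-U_{zx}g_x|$ are at most $C\sum(|dg|+|B||g|)$, summed over that tile.
With Eq.~(\ref{sob}), this gives
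\begin{equation}\label{interp}
\begin{gathered}
\|Ig\|\le C\|g\|,\qquad\|DIg\|\le C|B|^{1/2}\|g\|_*,\\
\|S\Phi\|_*+|B|^{-1/2}\|IS\Phi-\Phi\|\le C_L\|\Phi\| .
\end{gathered}
\end{equation}

For any fixed quasilocal $\Gamma$, we also have, uniformly in $g$ and $f$,
\begin{equation}\label{aver}
\sum_x\Gamma_x\bar g_xf_x=\av{\Gamma}(Ig,If)+o(1)\|g\|_*\|f\|_* .
\end{equation}
Indeed, the moduli of the edge differences of the gauge-invariant product $\bar gf$ sum to at most $C|B|^{1/2}\|g\|_*\|f\|_*$.
The same bound holds for the $L^1$ distance between $\overline{Ig}\,If$ and the value of $\bar gf$ at a corner of each tile.
Divide the plane into squares of side $R$, and replace both products by one common value on each square.
The error is at most $C_R|B|^{1/2}\|g\|_*\|f\|_*$.
On every square, the sum of $\Gamma$ differs from $\av{\Gamma}R^2$ by $o(R^2)$.
Letting $B\to0$ and then $R\to\infty$ proves Eq.~(\ref{aver}).

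Take $f_x=\Phi(x)+\chi^b_xD_b\Phi(x)$ with $\Phi\in\operatorname{ran}\Pi_L$.
Taylor expansion with parallel transport along each edge, combined with Eq.~(\ref{cell}), gives
\begin{equation}\label{taylor}
(Kf)_x=-\sum_yr^b_{xy}D_b\Phi(x)-\Gamma^{ab}_xD_aD_b\Phi(x)+\mathcal R_x .
\end{equation}
By Eq.~(\ref{sob}), $\|\mathcal R\|\le C_{\delta,L}|B|^{3/2}\|\Phi\|$.
Pair the first term with $g$, and write $f'=SD_b\Phi$.
By the antisymmetry of $r^b$, the result for each $b$ is bounded by
\begin{equation}
\sum_{\text{edges}}|r^b_{xy}|\left(|(dg)_{xy}||f'_x|+|g_y||(df')_{xy}|\right).
\end{equation}
We estimate this sum by the Cauchy--Schwarz inequality and Eq.~(\ref{aver}) with $\Gamma_x=\sum_y|r^b_{xy}|^2$, using $\|f'\|_*\le C_L|B|^{1/2}\|\Phi\|$.
Applying Eqs.~(\ref{interp}) and (\ref{aver}) to the second term of Eq.~(\ref{taylor}) as well, we find
\begin{multline}\label{weak}
\left|(g,Kf)-\av{w^2}(Ig,\mathcal L\Phi)\right|\\
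\le[C_L\delta+o(1)]\,|B|\,\|g\|_*\|\Phi\| ,
\end{multline}
where $C_L$ does not depend on $\delta$.

Introduce the rescaled operators and the comparison map
\begin{equation}
h=\frac{H_B+\lambda}{|B|},\quad h_*=\frac{\mathcal L}{|B|},\quad J\psi=\av{w^2}^{1/2}I(\psi/w),
\end{equation}
and let $Q_E$ project onto the states with $h\le E$.
By Eq.~(\ref{coer}), $h\ge-C$.
Moreover, $\|\psi/w\|_*$ and $\|(h\psi)/w\|_*$ are at most $C_E\|\psi\|$ on $\operatorname{ran}Q_E$.
For such $\psi$ and $g=\psi/w$, Eq.~(\ref{aver}) with $\Gamma=w^2$ gives
\begin{equation}
|B|^{-1}(Kg,f)=\av{w^2}^{1/2}(Jh\psi,\Phi)+o(1)\|\psi\|\|\Phi\| .
\end{equation}
Inserting this into Eq.~(\ref{weak}), where $\delta$ is arbitrary, yields the first of three estimates:
\begin{subequations}\label{three}
\begin{align}
\|\Pi_LJhQ_E-h_*\Pi_LJQ_E\|&\to0,\label{e1}\\
\|Q_E(J^\dagger J-1)Q_E\|&\to0,\label{e2}\\
\|(1-\Pi_L)JQ_E\|^2&\le C_E/L.\label{e3}
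\end{align}
\end{subequations}
The second is Eq.~(\ref{aver}) with $\Gamma=w^2$.
The third follows from $\|DJ\psi\|^2\le C_E|B|\|\psi\|^2$, since the kinetic energy outside $\operatorname{ran}\Pi_L$ is at least $cL|B|$.

These estimates open the gaps.
Suppose that, along a sequence $B\to0$, $h$ has a spectral point below $E-1$ at distance at least $\eta$ from the spectrum of $h_*$, which is independent of $|B|$.
Take normalized approximate eigenvectors $\psi\in\operatorname{ran}Q_E$ with errors tending to zero.
Equation~(\ref{e1}) gives $\Pi_LJ\psi\to0$ for every $L$.
For $L>2C_E$, this contradicts Eqs.~(\ref{e2}) and (\ref{e3}).
Since $E$ is arbitrary, the gaps around Eq.~(\ref{mu}) are established.

Next, we determine the topological invariant and the filling.
Let $P$ project onto the states below the center of the $n$th gap, and let $\Pi=\Pi_n$.
If bounded self-adjoint operators satisfy $h_1\ge E'+\alpha$ and $h_2\le E'$, every bounded $Y$ between their spaces obeys $\alpha\|Y\|\le\|h_1Y-Yh_2\|$.
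This follows from $Y=\int_0^\infty e^{-th_1}(h_1Y-Yh_2)e^{th_2}dt$.
Applied to Eq.~(\ref{e1}) and its adjoint, it gives, for large fixed $L$ and $E$,
\begin{equation}\label{offdiag}
\|(\Pi_L-\Pi)JP\|\to0,\qquad\|\Pi J(Q_E-P)\|\to0 .
\end{equation}
With Eqs.~(\ref{e2}) and (\ref{e3}), the first limit shows that $Z=\Pi JP$ satisfies $\|Z^\dagger Z-P\|\to0$.

To see that $Z$ maps onto $\operatorname{ran}\Pi$, take a normalized $\Phi$ in that space and put $\psi=\av{w^2}^{-1/2}wS\Phi$.
Equations~(\ref{coer}) and (\ref{interp}) give $J\psi=\Phi+o(1)$ and $\|(1-Q_E)\psi\|^2\le C_n/E$.
The second limit in Eq.~(\ref{offdiag}) then gives $\|\Phi-Z\psi\|<1/2$ for large $E$ and small $B$, uniformly in $\Phi$.
No such $\Phi$ is orthogonal to the closed range of $Z$.
Hence $Z$ is an isomorphism from $\operatorname{ran}P$ to $\operatorname{ran}\Pi$.

The operators $[\mathcal V,H_B]$ and $\mathcal VJ-J\mathcal V$ are compact, since they have finite range and their columns tend to zero at infinity.
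The contour integral for $P$ shows that $[\mathcal V,P]$ is compact too.
An area-preserving linear change of coordinates makes $\mathcal L$ isotropic.
It turns $\mathcal V$ into a continuous function of the new polar angle with winding number one, which affects neither the compactness of $[\mathcal V,\Pi]$ nor the index.
It follows that $Z(P\mathcal VP)-(\Pi\mathcal V\Pi)Z$ is compact.
The two Fredholm indices agree, and $\mathcal C=n\operatorname{sgn}B$.

For the filling, put $Y=JP(Z^\dagger Z+1-P)^{-1/2}$ and $V=\Pi Y$, so that $V^\dagger V=P$ and $VV^\dagger=\Pi$.
With $1_R$ the indicator of a square of side $R$, the Hilbert--Schmidt norms satisfy
\begin{equation}\label{HS}
\|V1_R\|_2^2=\operatorname{tr}(1_RP),\qquad\|1_RV\|_2^2=\frac{n|B|R^2}{2\pi}.
\end{equation}
The operator $Y$ is a norm limit of finite-range operators $Y'$, because $P$ is a limit of polynomials in $H_B$ and the kernel of $\Pi$ has Gaussian decay.
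Replacing $Y$ by $Y'$ changes $\|V1_R\|_2$ and $\|1_RV\|_2$ by at most $CR\|Y-Y'\|$.
At fixed $B$, the same decay gives $\|1_R\Pi Y'-\Pi Y'1_R\|_2^2=O(R)$.
The two quantities in Eq.~(\ref{HS}) therefore agree up to $o(R^2)$, and $\nu=n|B|/(2\pi\rho)$.
Setting $B=B_k$ gives Eq.~(\ref{main}) and completes the proof.

These phases fill open regions of the higher-dimensional butterfly.
Measured from a reference site, each site has the form $x=\sum_jn_je^{2\pi\imath j/5}$ with integer $n_j$.
Its perpendicular-space image $x^\perp=\sum_jn_je^{4\pi\imath j/5}$ is bounded~\cite{deBruijn1981}.
Consider the bounded Peierls phases
\begin{equation}\label{perp}
\vp^\perp_{xy}=\frac{s'\,\im\bigl(\overline{x^\perp}y^\perp\bigr)}{2\sin(4\pi/5)} .
\end{equation}
Their flux is proportional to the oriented area of the image of a tile.
It equals $s'$ on a fat tile and $s'\sin(8\pi/5)/\sin(4\pi/5)=-\tau s'$ on a thin tile.
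Thus the staggered flux is a uniform field in perpendicular space, and adding it changes $H_B$ by at most $C|s'|$ in norm.
The first $N$ gaps and their indices consequently persist at
\begin{equation}\label{wedge}
(\phi_\rr,\phi_\rb)=B\left(\sin\tfrac{2\pi}5,\sin\tfrac\pi5\right)+s'(1,-\tau)
\end{equation}
whenever $|s'|<c|B|$ and $|B|$ is below a bound depending on $N$.
This is an open wedge of the torus for each sign of $B$.
Since $\tau$ is irrational, the line $(s,-\tau s)$ is equidistributed on the torus.
Hence the Chern numbers $1,\dots,N$ occur simultaneously on a positive fraction of the $s$ axis, and so do $-1,\dots,-N$.

By the same norm stability, $\theta$ can be replaced by a uniformly close phase determined by a finite patch.
Any finite list of these phases is thus realized with finitely many flux values, assigned by a local rule, and zero net flux.

\begin{table}[t]
\centering
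\caption{Location and labels of the $n$th gap for large $k$. For the Ammann--Beenker lattice, the two fluxes refer to the rhombus and the square.}
\label{table}
\begin{tabular}{c|cc}
 & Penrose & Ammann--Beenker\\
\hline
fluxes & $(s,-\tau s)$ & $(s,-\sqrt2\,s)$\\
$s_k$ & $2\pi\tau^k/\sqrt5$ & $\pi(1+\sqrt2)^k/\sqrt2$\\
$\mathcal C$ & $(-1)^kn$ & $(-1)^kn$\\
$\nu$ & $n\tau^{-k-2}$ & $n(1+\sqrt2)^{-k-1}$
\end{tabular}
\end{table}

The construction of the background and the weak-field analysis use only the general tiling properties listed above and a coordination number of at most eight.
They apply unchanged to the Ammann--Beenker lattice, whose rhombuses and squares occur in the ratio $\sqrt2:1$.
At the value of $s_k$ in Table~\ref{table}, its two fluxes equal those of the uniform field $B=\pi(1-\sqrt2)^k$ modulo $2\pi$, which gives the remaining entries.

Finally, we discuss the relation to the strict two-flux model of Ref.~\cite{Ghadimi2022}.
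The background serves only to produce a quasilocal $w$ satisfying Eqs.~(\ref{bounds}) and (\ref{ground}).
If we instead add an on-site energy equal to the coordination number, Eq.~(\ref{K}) holds with $w=1$, $\kappa_{xy}=1$, and $\lambda=0$.
All the conclusions then hold with $\delta\phi=0$, i.e., with exactly two flux values.
We have not proved that a Chern gap exists when the background and the on-site energy are both absent.
Our threshold for $k$ depends on $\varepsilon$ and is not explicit, so the limit $\varepsilon\to0$ cannot be taken at fixed $k$.
The broadening observed in Ref.~\cite{Fuchs2018} suggests that asymptotically sharp Landau levels do not survive at $\varepsilon=0$, although individual gaps may.

In conclusion, we have shown that the staggered-flux Penrose model lies arbitrarily close to models with the same uniform hopping and zero net flux that contain every Chern number.
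One weak background suffices for all of them.
The phases appear at a geometric sequence of staggered fluxes, with fillings given exactly by integer multiples of powers of the golden ratio, and each extends over an open region of the three-dimensional butterfly.

\end{document}
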